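\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[papersize={8.5in,11in}]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{Complex Einstein metrics with complete Lorentzian real part:\\ singularity-free black holes and cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Exact complex solutions of Einstein's equations are constructed whose real parts are singularity-free Lorentzian spacetimes. For the Schwarzschild and Kerr black holes, with any spin, we give an explicit smooth complex Ricci-flat metric that equals the original one outside an arbitrarily small radius. Its real part has bounded curvature and is complete for all geodesics. For subextremal spin a larger core can be chosen that also removes the Cauchy horizon. We then drop all symmetry assumptions. An analytic spacetime can be continued through a bounce at an analytic spacelike hypersurface. Moreover, every compact region of an analytic spacetime with compact orientable Cauchy surfaces lies in a complex solution whose real part is globally hyperbolic, causally complete and of bounded curvature. Finally, we prove that spatially compact bounces of this kind must violate the Kontsevich--Segal criterion, however the contour is chosen near the bounce surface.
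\end{abstract}

\section{Introduction}

The singularity theorems force geodesics to end inside black holes and at the Big Bang. They are theorems about real metrics, and it is an old hope that a complex solution of the same field equations can avoid their conclusion.

Moffat~\cite{Moffat1} proposed that the Schwarzschild, Kerr and Friedmann-Lema\^itre-Robertson-Walker (FLRW) singularities can be avoided along complex contours, and that projection then gives a regular real spacetime. He listed the extension to other singular solutions as an open problem. That paper and its sequels~\cite{Moffat2,MT} do not establish that the projected geometry is Lorentzian or geodesically complete.

Several other works address parts of the question. Mantz and Prokopec~\cite{MP} found that typical complex radial geodesics miss the Schwarzschild singularity, although the real ones still reach it. Gielen and Turok~\cite{GT} continued a radiation universe around the Big Bang in complex time. Liu, Quintin and Afshordi~\cite{LQA} joined complex cores of quadratic gravity to a Schwarzschild exterior across an interface. Witten~\cite{Witten} explained how immersions into a complexified spacetime give exact complex solutions, and Robinson~\cite{Robinson} studied Lorentzian metrics induced from holomorphic ones. Complete real black holes are also known~\cite{SV,MFL,CDLV}, but they are not vacuum solutions. To our knowledge, no earlier construction removes these singularities by an exact smooth solution whose real part is Lorentzian and complete.

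We give such a construction. Its main ingredient is an imaginary displacement \emph{along} the surface at which the contour stops or turns back. This supplies the part of the real metric that the contour loses there. The results are:

a) Explicit complex vacuum solutions for Schwarzschild and Kerr, with geodesically complete real part (Theorem~\ref{kerr}).

b) A bounce for analytic spacetimes, with no symmetry or compactness assumption (Theorem~\ref{bounce}).

c) Removal of both the past and the future singularities of every analytic spacetime with compact orientable Cauchy surfaces (Theorem~\ref{ends}). Nothing is assumed about the singularities, so the oscillatory Mixmaster case is included.

d) An obstruction to allowable bounces (Proposition~\ref{ks}). It extends to inhomogeneous contours a conclusion reached in minisuperspace in~\cite{Lehners,JLQ}.

Section 2 sets up the complex geometry. Sections 3 and 4 treat the Schwarzschild and Kerr black holes, and Section 5 treats cosmology. Section 6 concerns allowability, and Section 7 states what remains open.

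\section{Complex Riemannian geometry}

Newton's constant and the speed of light are set to one. A \emph{complex metric} on a real four-manifold $N$ is a smooth, nondegenerate, complex-valued symmetric tensor $G$. Its connection and curvature are defined by the usual formulas. Its \emph{real projection} is
\be
s=\Re G .
\ee
Test particles follow the geodesics of $s$. In~\cite{Moffat1} the real part of the connection is used instead, but that connection need not preserve any metric. The two prescriptions agree on open sets where $G$ is real. We say that the curvature is \emph{bounded} if every scalar polynomial in the Riemann tensor is bounded.

A real-analytic spacetime $(\M,g)$ has a complexification $\M_{\mathbb C}$~\cite{WB}, and $g$ extends holomorphically to a neighbourhood of $\M$ in it. A \emph{slice} is a smooth map $F:N\to\M_{\mathbb C}$ such that, in holomorphic coordinates $z^\mu$, the four one-forms $d(z^\mu\circ F)$ are linearly independent over $\mathbb C$. The map need not be injective or analytic. The following fact is standard (see~\cite{Witten}).

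\begin{lemma}\label{slice}
If $g$ solves Einstein's equations and $F$ is a slice, then $G=F^*g$ is a complex metric solving the same equations. The scalar invariants of $G$ are those of $g$, composed with $F$.
\end{lemma}

\begin{proof}
Let $Z_\mu$ be the complex vector fields dual to $d(z^\mu\circ F)$. They commute, because their commutators annihilate each $z^\mu\circ F$. For holomorphic $f$ we have $Z_\mu(f\circ F)=(\partial_\mu f)\circ F$. Hence, in the frame $Z_\mu$, the components of $G$, of its connection and of its curvature are those of $g$ composed with $F$. The field equations hold on $\M_{\mathbb C}$ by analytic continuation.
\end{proof}

The same proof covers a cosmological constant and analytic tensor matter fields with analytic covariant field equations. These fields are pulled back along with $g$. We call the result a \emph{complex solution}. We shall often use the elementary fact that a geodesic on a finite parameter interval can be extended if it has a limit point as a curve, that is, an endpoint.

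\section{Singularity-free Schwarzschild black hole}

Write $f(\zeta)=1-2M/\zeta$. In~\cite{Moffat1} the radius is replaced by $R=\int d\zeta/\sqrt f$, and the Kretschmann scalar becomes $48M^2/R^6$. On the principal branch of the expression given there, $R\to0$ as $\zeta\to2M$, so this formula gives no bound. A contour that passes around $\zeta=0$ has a different defect: the real part of $\zeta^2d\Omega^2$ vanishes somewhere on it.

We therefore keep the contour in the half-plane $\Re\zeta>0$ and displace the time coordinate as well. For a complex function $\zeta(\lambda)$ and a real function $\mu(\lambda)$, substitute
\be
r\to\zeta(\lambda),\qquad t\to t+i\int\frac{\mu}{f(\zeta)}\,d\lambda .
\ee
The Schwarzschild metric becomes
\be\label{schw}
G=-f\,dt^2+\frac{\zeta'^2+\mu^2}{f}\,d\lambda^2+\zeta^2d\Omega^2-2i\mu\,dt\,d\lambda .
\ee
The determinant of the $(t,\lambda)$ block is $-\zeta'^2$, so the substitution is a slice whenever $\zeta'\neq0$. The last term is purely imaginary and drops out of $s$. The term $\mu^2$ survives, and it keeps $s$ Lorentzian when $\zeta'$ becomes small or imaginary.

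Fix radii $0<r_0<r_1$. For a smooth function $\alpha(\lambda)$ with bounded derivatives, set
\be
\rho'=\sin\alpha,\qquad \mu=\cos\alpha .
\ee
We use two kinds of contour.

\medskip
\noindent\textbf{Core.} Take $0<\alpha\le\pi/2$, with $\alpha=\pi/2$ for $\lambda\ge0$. Choose it so that $\rho(0)=r_1$ and $\rho\to r_0$ as $\lambda\to-\infty$. Put $\zeta=\rho$.

\medskip
\noindent\textbf{Throat.} Take $\alpha$ odd, with $0<\alpha\le\pi/2$ for $\lambda>0$ and $\alpha=\pi/2$ for $\lambda\ge\ell$. Choose it so that $\rho(0)=r_0$ and $\rho(\pm\ell)=r_1$. Put
\be
\zeta=\rho+i\delta\chi ,
\ee
where $\delta>0$ is small and $\chi$ is a smooth odd real function supported in $(-\ell,\ell)$ with $\chi'(0)\ne0$.

\medskip
In both cases $\zeta'\neq0$ and $\Re\zeta\ge r_0$. Where $\rho\ge r_1$ we have $\mu=0$ and $d\zeta=\pm d\lambda$, so $G$ is exactly the real Schwarzschild metric. For $r_1<2M$ the real projection is
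\be
s=-f(\rho)\,dt^2+\frac{d\lambda^2}{f(\rho)}+\rho^2d\Omega^2 .
\ee
This is exact for the core and holds up to $O(\delta^2)$ for the throat.

The core ends in an infinitely long cylinder of radius $r_0$, one of the possibilities classified in~\cite{CDLV}. The throat joins a black hole to a white hole, like the black bounce of~\cite{SV}. Here both arise as real parts of exact vacuum solutions. Their completeness is the case $a=0$ of the next theorem.

\section{Singularity-free Kerr black hole}

Put
\be
\Sigma=\zeta^2+a^2\cos^2\theta,\qquad \Delta=\zeta^2-2M\zeta+a^2,
\ee
\be
k=dt-a\sin^2\theta\,d\phi,\qquad m=(\zeta^2+a^2)\,d\phi-a\,dt .
\ee
In Boyer--Lindquist coordinates, with $\zeta=r$, the Kerr metric is
\be
g=-\frac\Delta\Sigma k^2+\frac{\sin^2\theta}{\Sigma}m^2+\Sigma\,d\theta^2+\frac\Sigma\Delta dr^2 .
\ee

A small contour $\zeta=r+il(r,\theta)$ across $r=0$, of the kind proposed in~\cite{Moffat1}, cannot miss the ring singularity. At $r=0$ it gives $\Sigma=a^2\cos^2\theta-l^2$. If $|l|<|a|$ on the axis, this is positive there and nonpositive on the equator, so it vanishes somewhere.

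We instead use the contours of Section 3, with the substitution
\be\label{sub}
r\to\zeta(\lambda),\qquad t\to t+i\int\frac{\mu(\zeta^2+a^2)}{\Delta}\,d\lambda,\qquad \phi\to\phi+i\int\frac{\mu a}{\Delta}\,d\lambda .
\ee
It leaves $m$ unchanged and sends $k$ to $k+i\mu(\Sigma/\Delta)\,d\lambda$. Hence
\be\label{G}
G=-\frac\Delta\Sigma k^2+\frac{\sin^2\theta}{\Sigma}m^2+\Sigma\,d\theta^2+\frac\Sigma\Delta(\zeta'^2+\mu^2)\,d\lambda^2-2i\mu\,k\,d\lambda .
\ee

Let $M>0$ and let $a$ be any real number. Suppose that $\Delta$ has no zero in $[r_0,r_1]$. Let $\Omega$ be a connected component of $\{r>r_0\}$ in the maximal analytic extension of Kerr, which is the Kruskal spacetime when $a=0$. Each component of $\{r_0<r\le r_1\}$ is a Boyer--Lindquist slab $\mathbb R\times(r_0,r_1]\times S^2$.

For the core, let $N=\Omega$. For the throat, let $N$ be the double of $\overline\Omega$ across $r=r_0$. In both cases $G$ is defined by~(\ref{G}) on the slabs and equals $g$ elsewhere.

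\begin{theorem}\label{kerr}
Take either the core, or the throat with $\delta$ sufficiently small. For the throat assume that $a=0$ or $\Delta(r_0)>0$. Then:

(i) $G$ is a smooth complex Ricci-flat metric on $N$, equal to the Kerr metric for $r\ge r_1$. Its Kretschmann scalar satisfies $|K|\le48M^2/r_0^6$.

(ii) The projection $s$ is Lorentzian and has bounded curvature.

(iii) Every timelike, null and spacelike geodesic of $s$ is complete.

(iv) If $|a|<M$ and $r_-<r_0<r_1<r_+$, where $r_\pm$ are the zeros of $\Delta$, then the projection of the core is globally hyperbolic.
\end{theorem}

The radius $r_1$ can be arbitrarily small. For $0<|a|<M$, taking $r_1<r_-$ removes the ring and keeps both horizons, while the choice in (iv) removes the Cauchy horizon as well.

\begin{proof}
(i) Since $\Re\zeta\ge r_0$, both factors of $\Sigma=(\zeta+ia\cos\theta)(\zeta-ia\cos\theta)$ have modulus at least $r_0$. Also $\Delta(\zeta)\neq0$ on the slabs, for small $\delta$ in the case of the throat. The first three terms of~(\ref{G}) equal
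\be
-dt^2+\Sigma\,d\Omega^2+a^2\sin^4\theta\,d\phi^2+\frac{2M\zeta}{\Sigma}k^2 ,
\ee
so $G$ is smooth on the axis. The Jacobian of~(\ref{sub}) is $\zeta'$. Thus the determinant of $G$, relative to $dt^2+d\lambda^2+d\Omega^2$, is $-\zeta'^2\Sigma^2\neq0$. By Lemma~\ref{slice}, and by continuity on the axis, $G$ is Ricci-flat and
\be
K=24M^2\left[(\zeta+ia\cos\theta)^{-6}+(\zeta-ia\cos\theta)^{-6}\right].
\ee
The bound follows.

(ii) Let $s_0$ be the Kerr metric with $r$ replaced by $\rho(\lambda)$ and $dr$ replaced by $d\lambda$. It is Lorentzian, and it is a rotating black bounce of the type in~\cite{MFL} when $\rho$ has a minimum. For the core, $\zeta'^2+\mu^2=1$ gives $s=s_0$. For the throat, the last term of~(\ref{G}) is imaginary and the real part of the others is even in $\delta$. So $s=s_0+O(\delta^2)$, with all derivatives, and $s$ is Lorentzian for small $\delta$.

Choose $r_2>r_1$ so that $\Delta$ has no zero in $[r_0,r_2]$. Let $Z=\{\rho\le r_1\}$ and $Z^+=\{\rho\le r_2\}$. On each component of $Z^+$, the tensors $s$ and $s^{-1}$ and their derivatives are bounded with respect to
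\be
q=dt^2+d\lambda^2+d\Omega^2 .
\ee
So the curvature is bounded there. Elsewhere the invariants are polynomials in $M/(r\pm ia\cos\theta)^3$ with $r\ge r_1$.

(iii) The Killing fields $\partial_t$ and $\partial_\phi$ extend over $N$. Let $\gamma$ be a geodesic of $s$ with momentum $p$. Then $E=-p_t$, $L=p_\phi$ and $\kappa=s(\dot\gamma,\dot\gamma)$ are constant. We claim that
\be\label{speed}
|\dot\gamma|_q\le C\quad\text{whenever }\gamma\in Z^+,
\ee
with $C$ depending only on $\gamma$. There are three cases.

For the core, the Hamilton--Jacobi equation of $s=s_0$ separates exactly as for Kerr. The quantity
\be
\mathcal K=p_\theta^2+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}-\kappa a^2\cos^2\theta
=\kappa\rho^2+\frac{[E(\rho^2+a^2)-aL]^2}{\Delta}-\Delta p_\lambda^2
\ee
is conserved in $Z^+$. It agrees with Carter's constant outside $Z$, so it is conserved along all of $\gamma$. The first expression bounds $p_\theta^2+L^2/\sin^2\theta$, and the second bounds $p_\lambda$.

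For the throat with $a=0$, the metric $s$ is spherically symmetric and diagonal. The total angular momentum is conserved, and the equation $s^{-1}(p,p)=\kappa$ then bounds $p_\lambda$.

For the throat with $\Delta>0$, let $\xi=(\rho^2+a^2)\partial_t+a\partial_\phi$. Then $s_0(\xi,\xi)=-\Delta\Sigma$, evaluated at $\zeta=\rho$. So $\xi$ is uniformly timelike for $s$ on $Z^+$ when $\delta$ is small. The Riemannian metric $s+2\,s(\xi,\cdot)^2/|s(\xi,\xi)|$ is uniformly equivalent to $q$. Its value on $\dot\gamma$ is
\be
\kappa+\frac{2[E(\rho^2+a^2)-aL]^2}{|s(\xi,\xi)|},
\ee
which is bounded. This proves~(\ref{speed}).

Now let $\gamma$ be defined on a finite interval $[0,\tau_*)$. By~(\ref{speed}), each passage between $Z$ and the complement of $Z^+$ takes affine time at least $(r_2-r_1)/C$. There are therefore finitely many passages. Near $\tau_*$, either $\gamma$ stays in one component of $Z^+$ or it stays outside $Z$.

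In the first case $\gamma$ has an endpoint, by~(\ref{speed}) and the completeness of $q$. In the second case it is a Kerr geodesic with $r\ge r_1$. A geodesic of the maximal Kerr extension is complete unless it reaches the singular set $\Sigma=0$~\cite{Carter,ONeill}, so again $\gamma$ has an endpoint. In both cases it extends.

(iv) The part of Kerr formed by two exteriors and the adjacent black and white hole regions with $r>r_-$ is globally hyperbolic. It has a Cauchy surface $S$ through the bifurcation sphere, contained in $r\ge r_+$.

In $Z$ we have $\Delta<0$. There $s$ is the sum of $(\Sigma/\Delta)d\lambda^2$ and a Riemannian metric uniformly equivalent to $dt^2+d\Omega^2$. Along a causal curve in $Z$, the coordinate $\lambda$ is strictly monotonic and the other coordinates change at a bounded rate. An inextendible causal curve that meets a component of $Z$ therefore crosses its boundary $r=r_1$ exactly once.

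What remains outside $Z$ is a connected causal curve of Kerr. Each of its ends is either inextendible or lies on a surface $r=r_1$. These two surfaces lie to the future and to the past of $S$. Hence the curve meets $S$ exactly once.
\end{proof}

For the Schwarzschild throat with $r_1<2M$, the double has a periodic time direction. Its universal cover is an infinite chain of black and white holes, to which (i)--(iii) also apply.

\section{Singularity-free Big Bang cosmology}

We begin with the spatially flat FLRW metric $-dt^2+a(t)^2d\mathbf x^2$, where $a(t)$ is now any positive analytic scale factor on $t>0$. Use the throat contour, with two times $0<t_0<t_1$ in place of $r_0$ and $r_1$. Substitute $t\to\zeta$ and $x^1\to x^1+i\int\mu\,a(\zeta)^{-2}d\lambda$. This gives
\be
G=-\left(\zeta'^2+\frac{\mu^2}{a(\zeta)^2}\right)d\lambda^2+a(\zeta)^2d\mathbf x^2+2i\mu\,d\lambda\,dx^1 .
\ee
For small $\delta$, the real part is a Lorentzian FLRW metric that is symmetric under $\lambda\to-\lambda$. Its scale factor never vanishes and equals $a(t_0)$ at $\lambda=0$. For $|\lambda|\ge\ell$ the metric is exactly the original one. The complex metric solves Einstein's equations with the original equation of state, for example that of dust or radiation.

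Contours that turn back are familiar from the Schwinger--Keldysh formalism~\cite{SvR}. A real contour that turns back gives a degenerate metric, as in~\cite{Klinkhamer}. In our construction neither $G$ nor $s$ degenerates.

We now remove the symmetry. Let $(\M,g)$ be any time-oriented real-analytic solution, and let $S$ be an analytic spacelike hypersurface. In Gaussian coordinates near $S$,
\be
g=-dt^2+h_t .
\ee
The family $h_t$ extends holomorphically to a neighbourhood of $\{0\}\times S$ in $\mathbb C\times S_{\mathbb C}$. For a small vector $v\in T_xS$, let $X(x,v)=\exp_x(iv)\in S_{\mathbb C}$, using the holomorphic continuation of the exponential map of $h_0$. In an analytic chart,
\be\label{X}
X(x,v)=x+iv+O(|v|^2),\qquad \overline{X(x,v)}=X(x,-v).
\ee
Our slices will have the form
\be\label{F}
F(\lambda,x)=\big(\zeta(\lambda,x),\,X(x,y(\lambda,x))\big),\qquad G=-d\zeta^2+h_\zeta(dX,dX).
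\ee

Let $\Omega\subset\M$ be a closed domain with boundary $S$, lying on the future side of $S$. Call $\Omega$ \emph{complete away from $S$} if every causal geodesic in $\Omega$ continues, in each direction, either to infinite affine parameter or until it meets $S$.

\begin{theorem}\label{bounce}
For every neighbourhood $U$ of $S$ there is a complex solution $G$ on the double $N$ of $\Omega$ with the following properties.

(i) $G=g$ on both copies of $\Omega\setminus U$, and $s$ is Lorentzian.

(ii) If $\Omega$ is complete away from $S$, then $s$ is timelike and null geodesically complete.

(iii) If $S$ is a Cauchy surface of $\M$, then $s$ is globally hyperbolic.
\end{theorem}

\begin{proof}
Near $S$, use the coordinate $\lambda=\pm t$ on the two halves of $N$. Every three-manifold has a nowhere vanishing vector field, so we can choose an $h_0$-unit vector field $e$ on $S$.

Choose a smooth function $z:\mathbb R\to\mathbb C$ with $z(\sigma)=|\sigma|$ for $|\sigma|\ge1/2$ and $z'\neq0$ everywhere. For example, add an imaginary odd bump to a smoothing of $|\sigma|$, as in Section 3. Choose a smooth real function $w$ supported in $(-1,1)$ whose derivative on $[-1/2,1/2]$ is a constant greater than $\max|z'|$. Then
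\be
n^2=\Re(z'^2)+w'^2
\ee
is bounded above and below by positive constants.

For a small positive function $b$ on $S$, let $\sigma=\lambda/b(x)$ and $W=\{|\sigma|\le1\}$. On $W$ use~(\ref{F}) with
\be
\zeta=b\,z(\sigma),\qquad y=b\,w(\sigma)\,e .
\ee
Near $|\sigma|=1$ this gives $\zeta=|\lambda|$ and $y=0$. So $F$ joins smoothly to the identity map on each copy of $\Omega$.

We can make $b+|db|$ smaller than any given positive continuous function on $S$. To do so, take $b=\sum c_j\psi_j$, with $\psi_j$ a locally finite partition of unity with compact supports and $c_j>0$ small enough. In particular we may assume that $W$ is a closed embedded collar lying over $U$.

On $W$ we have $\partial_\lambda\zeta=z'$ and $\partial_\lambda y=w'e$. The quantities $\zeta$, $y$ and their $x$-derivatives are $O(b+|db|)$, locally uniformly in $x$. By~(\ref{X}),
\be
G=-z'^2d\lambda^2+h_0(dx+iw'e\,d\lambda,\;dx+iw'e\,d\lambda)+O(b+|db|).
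\ee
The leading term has determinant $-z'^2\det h_0\neq0$ and real part $-n^2d\lambda^2+h_0$. For a small enough $b$, therefore, $F$ is a slice and $s$ is Lorentzian. Lemma~\ref{slice} gives (i). We orient time by increasing $\lambda$, so the copy $\lambda<0$ is time-reversed.

Causal curves of $s$ in $W$ satisfy $|dx/d\lambda|_{h_0}\le C$, where $C=2\max n$. If $C|db|\le1/2$, then along such a curve
\be
\frac{d\sigma}{d\lambda}=\frac1b\left(1-\sigma\,db\Big(\frac{dx}{d\lambda}\Big)\right)\ge\frac1{2b},
\qquad\text{so}\qquad \Big|\frac{dx}{d\sigma}\Big|_{h_0}\le2Cb .
\ee
Fix a complete Riemannian metric on $S$, and take $b$ so small that $dx/d\sigma$ has length at most one in it. Then a causal curve that remains in $W$ has an endpoint. Hence every inextendible causal curve that meets $W$ crosses it from $\sigma=-1$ to $\sigma=1$. It does so only once, because $\sigma$ increases along it in $W$.

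An inextendible causal geodesic of $s$ thus either misses $W$ or consists of one compact segment in $W$ and two rays outside it. The parts outside $W$ are geodesics of $g$ in $\Omega$ that never meet $S$. Under the hypothesis of (ii) they are complete.

If $S$ is a Cauchy surface, no inextendible causal curve can miss $W$, since it would be an inextendible causal curve of $\M$ missing $S$. So it meets $\{\lambda=0\}$ exactly once. This proves (iii).
\end{proof}

The theorem applies to every analytic future causally complete cosmology with an analytic spacelike Cauchy surface. Its time reverse applies to gravitational collapse, whenever such a hypersurface $S$ separates the singular region from a domain that is complete away from $S$. If $S$ is compact then so is $W$, and the curvatures of $G$ and $s$ are bounded there.

A universe that recollapses has singularities at both ends. The next theorem treats both, and it needs no completeness hypothesis. The core of Section 3 used an unbounded imaginary translation along a Killing field. Without a Killing field, we replace this translation by rapid motion around a small imaginary circle. This is Nash's twist~\cite{Nash}, performed in imaginary directions.

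\begin{theorem}\label{ends}
Let $(\M,g)$ be a real-analytic globally hyperbolic solution with compact orientable Cauchy surfaces, and let $B\subset\M$ be compact. There is a complex solution $(N,G)$ that contains a neighbourhood of $B$, on which $G=g$. Its projection $s$ is Lorentzian, globally hyperbolic, and timelike and null geodesically complete. Both $G$ and $s$ have bounded curvature.
\end{theorem}

\begin{proof}
The spacetime has a smooth time function with timelike gradient whose level sets are Cauchy surfaces~\cite{BS}. Approximate it in $C^1$, on a large compact set, by an analytic function~\cite{Grauert}. This gives analytic spacelike Cauchy surfaces to the past and to the future of $B$. We keep the slab between them and attach an end to each boundary. We describe the future end, attached at $S$. The past end is its time reverse.

\emph{Construction.} Let $t_*>0$ be small enough that $0\le t\le t_*$ lies in the Gaussian collar. Choose a smooth $\alpha$ with $0\le\alpha<\pi/2$ and $\alpha=0$ for $\lambda\le0$. Set $\rho(0)=0$, $\rho'=\cos\alpha$ and $\mu=\sin\alpha$. Arrange that, for some constants $c>0$ and $\lambda_0$,
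\be\label{tail}
\rho=t_*-c\,e^{-2\lambda}\qquad(\lambda\ge\lambda_0).
\ee
Orientable three-manifolds are parallelizable. So there are vector fields $e_1,e_2$ on $S$, depending smoothly on $t$, that are orthonormal for $h_t$. Evaluate them at $t=\rho$ and define
\be
\varepsilon=\varepsilon_0e^{-\lambda},\qquad \vartheta=1/\varepsilon,\qquad u=\cos\vartheta\,e_1+\sin\vartheta\,e_2 .
\ee
For $\lambda\ge0$ use~(\ref{F}) with $\zeta=\rho(\lambda)$ and $y=\varepsilon\mu u$.

Since $d\vartheta/d\lambda=1/\varepsilon$, we have $\partial_\lambda y=\mu\,\partial_\vartheta u+O(\varepsilon)$, and $\partial_\vartheta u$ is an $h_\rho$-unit vector. The field $y$ and its $x$-derivatives are $O(\varepsilon)$. The constants in these estimates do not depend on $\varepsilon_0$.

Because $\zeta$ is independent of $x$, the Jacobian of $F$ is $\rho'(1+O(\varepsilon))$. Also
\be
s=-(\rho'^2+\mu^2)\,d\lambda^2+h_\rho+O(\varepsilon)=-d\lambda^2+h_\rho+O(\varepsilon).
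\ee
Fix $\varepsilon_0$ small. Then $F$ is a slice and $s$ is Lorentzian. On the end, $\lambda$ is a time function with compact level sets. It follows that every inextendible causal curve crosses the slab once, so $s$ is globally hyperbolic. The image of $F$ is relatively compact in $\M_{\mathbb C}$, so $G$ has bounded curvature by Lemma~\ref{slice}.

\emph{Curvature of $s$.} For $\lambda\ge\lambda_0$, equation~(\ref{tail}) makes $\rho$, $\rho'$ and $\mu$ smooth even functions of $\varepsilon$. Treat $\varepsilon$ and $\vartheta$ as independent variables, so that
\be
\partial_\lambda=-\varepsilon\,\partial_\varepsilon+\varepsilon^{-1}\partial_\vartheta .
\ee
The components of $s$ are smooth in $(\varepsilon,\vartheta,x)$, including at $\varepsilon=0$, and are periodic in $\vartheta$. At $\varepsilon=0$ they equal those of $s_\infty=-d\lambda^2+h_{t_*}$.

By~(\ref{X}), reversing the sign of $\varepsilon$ conjugates $X$. So the spatial components $s_{jk}$ are even in $\varepsilon$. Hence there are smooth periodic $A$ and $A'$ with
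\be\label{exp}
s_{ab}=(s_\infty)_{ab}+\varepsilon A_{ab},\qquad s_{jk}=(h_{t_*})_{jk}+\varepsilon^2A'_{jk}.
\ee
Thus every derivative of $s_{ab}$ containing at most one $\partial_\lambda$ is bounded, and so is $\partial_\lambda^2s_{jk}$. In the Riemann tensor, two $\lambda$-derivatives act only on the spatial components. The curvature of $s$ is therefore bounded.

\emph{Completeness.} Consider a future-inextendible causal geodesic with affine parameter $\tau$. Along it $\lambda\to\infty$. Let $H=\frac12s^{ab}p_ap_b=\kappa/2\le0$, and put $I=h_{t_*}^{jk}p_jp_k$. The function $I$ Poisson-commutes with the Hamiltonian $H_\infty$ of $s_\infty$. It does not involve $\lambda$ or $p_\lambda$, so its bracket with $H-H_\infty$ contains no $\lambda$-derivative. By~(\ref{exp}),
\be
\left|\frac{dI}{d\tau}\right|=|\{I,H-H_\infty\}|\le C\varepsilon|p|^3 .
\ee
For large $\lambda$, the mass-shell relation makes $|p|$, $d\lambda/d\tau$ and $(I-\kappa)^{1/2}$ comparable, with uniform constants. Hence
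\be
\left|\frac{d}{d\lambda}\ln(I-\kappa)\right|\le C'e^{-\lambda}.
\ee
The right side is integrable, so $I$ and $d\lambda/d\tau$ are bounded. Reaching $\lambda=\infty$ therefore takes infinite affine parameter.
\end{proof}

\section{Allowable complex metrics}

Kontsevich and Segal~\cite{KS} call a complex metric allowable if the actions of all free $p$-form fields on it have positive real part. Witten~\cite{Witten} proposed this as a test of complex gravitational saddles. For a scalar field it requires that
\be
P^{ab}=\Re\big(\sqrt{\det G}\,G^{ab}\big)
\ee
be positive definite. We call $G$ \emph{weakly allowable} if $P$ is positive semidefinite for some continuous branch of the square root. Real Lorentzian metrics have $P=0$ and are included.

The following argument is Green's identity, combined with the positivity used in~\cite{KS}.

\begin{proposition}\label{ks}
Let $N$ be connected, and let $F$ be a slice that maps the complement of a compact set $B\ne N$ into the real spacetime $\M$. Suppose that on a neighbourhood of $F(B)$ there are holomorphic solutions $f_j$ of $\Box f=0$ that are real on $\M$. Suppose also that their differentials span the cotangent space at every point of $F(B)$. If $G$ is weakly allowable, then $G$ is real.
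\end{proposition}

\begin{proof}
Write $A^{ab}=\sqrt{\det G}\,G^{ab}$ and $u=f_j\circ F$. As in Lemma~\ref{slice}, $\partial_a(A^{ab}\partial_bu)=0$. Let $D$ be a slightly larger compact domain with smooth boundary that contains $B$ in its interior. Then
\be
\int_DA^{ab}\,\partial_a\bar u\,\partial_bu=\int_{\partial D}\bar u\,A^{ab}\,\partial_bu\,dS_a .
\ee
Near $\partial D$, the function $u$ is real and $A$ is imaginary, so the right side is imaginary. The real part of the left side is $\int_DP^{ab}\partial_a\bar u\,\partial_bu$. Since $P\ge0$, it follows that $P^{ab}\partial_bu=0$. The forms $du$ span the complexified cotangent space, so $P=0$ on $B$.

Thus $A$ is imaginary everywhere. In four dimensions $\det A=\det G$, so $\det G$ is real. It never vanishes and is negative outside $B$, so it is negative on all of $N$. Hence $\sqrt{\det G}$ is imaginary and $G^{ab}$ is real.
\end{proof}

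The hypothesis holds on a complex neighbourhood of any compact analytic spacelike hypersurface $S$. Indeed, choose finitely many real-analytic functions $\psi_j$ on $S$ whose differentials span~\cite{Grauert}. Apply the Cauchy--Kovalevskaya theorem to the Cauchy data $(\psi_j,0)$ and $(0,1)$. So no contour in that neighbourhood, with real ends, gives a non-real weakly allowable metric. For compact $S$, the thin bounces of Theorem~\ref{bounce} therefore fail the criterion, and a different choice of contour near $S$ cannot repair this.

For the radiation universe $g=\eta^2(-d\eta^2+d\mathbf x^2)$, with each $x^j$ of period $2\pi$, no restriction on the size of the contour is needed. The functions
\be
\eta^{-1},\qquad \eta^{-1}\{\cos\eta,\sin\eta\}\{\cos x^j,\sin x^j\},
\ee
where all products are taken, satisfy the hypothesis on the whole complexification $\eta\neq0$.

A weakly allowable slice with real ends thus has a real metric. The invariant $R_{ab}R^{ab}\propto\eta^{-8}$ is then real, so by continuity $\eta$ is real and of one sign on $N$. Since $d\eta\neq0$ on a slice, $|\eta|$ has no minimum. Such a slice can neither pass around the Big Bang nor turn back before it, even if it is inhomogeneous.

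\section{Conclusions}

The proposal of~\cite{Moffat1} can be realized, with different contours, and it extends far beyond the three examples considered there. The Schwarzschild and Kerr singularities are removed by the explicit vacuum metric~(\ref{G}), whose real part is complete for all geodesics. For analytic spacetimes with compact orientable Cauchy surfaces, the singularities can always be removed, whatever their structure.

These results have definite limits. The field equations are satisfied by $G$, not by $s$. Read as a real spacetime, $s$ has an effective stress tensor supported where $G$ is complex, and it must violate an energy condition whenever the other hypotheses of a singularity theorem hold. For the core and in Theorem~\ref{ends}, $G$ is nondegenerate at every point, but its determinant tends to zero at infinite distance. This does not happen for the throats or for the compact bounces.

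The radius $r_0$ and the surface $S$ are free, and the curvature bound for $s$ depends on the contour. The complex field equations alone therefore predict no minimal length. Proposition~\ref{ks} shows that the Kontsevich--Segal criterion, far from selecting one of the compact bounces, excludes them.

Two mathematical questions remain open. We have not proved completeness for a rotating throat placed between the two horizons, where geodesics can cross infinitely many throats and $s$ need not have a Carter constant. We also do not know whether analyticity can be weakened in Theorems~\ref{bounce} and~\ref{ends}.

\begin{thebibliography}{99}
\bibitem{Moffat1} J. W. Moffat, arXiv:2501.03356.
\bibitem{Moffat2} J. W. Moffat, arXiv:2503.10813.
\bibitem{MT} J. W. Moffat and E. J. Thompson, arXiv:2506.19158.
\bibitem{MP} C. L. M. Mantz and T. Prokopec, arXiv:0805.4731.
\bibitem{GT} S. Gielen and N. Turok, Phys. Rev. Lett. 117, 021301 (2016).
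\bibitem{LQA} R. Liu, J. Quintin and N. Afshordi, arXiv:2411.19311.
\bibitem{Witten} E. Witten, arXiv:2111.06514.
\bibitem{Robinson} D. C. Robinson, Gen. Rel. Grav. 34, 1173 (2002).
\bibitem{SV} A. Simpson and M. Visser, JCAP 02 (2019) 042.
\bibitem{MFL} J. Mazza, E. Franzin and S. Liberati, JCAP 04 (2021) 082.
\bibitem{CDLV} R. Carballo-Rubio, F. Di Filippo, S. Liberati and M. Visser, Phys. Rev. D 101, 084047 (2020).
\bibitem{Lehners} J.-L. Lehners, Phys. Rev. D 105, 026022 (2022), arXiv:2111.07816.
\bibitem{JLQ} C. Jonas, J.-L. Lehners and J. Quintin, JHEP 08 (2022) 284, arXiv:2205.15332.
\bibitem{WB} H. Whitney and F. Bruhat, Comment. Math. Helv. 33, 132 (1959).
\bibitem{Carter} B. Carter, Phys. Rev. 174, 1559 (1968).
\bibitem{ONeill} B. O'Neill, \emph{The Geometry of Kerr Black Holes} (A K Peters, 1995), Chapter 4.
\bibitem{SvR} K. Skenderis and B. C. van Rees, JHEP 05 (2009) 085.
\bibitem{Klinkhamer} F. R. Klinkhamer, Phys. Rev. D 100, 023536 (2019).
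\bibitem{Nash} J. Nash, Ann. Math. 60, 383 (1954).
\bibitem{BS} A. N. Bernal and M. S\'anchez, Commun. Math. Phys. 257, 43 (2005).
\bibitem{Grauert} H. Grauert, Ann. Math. 68, 460 (1958).
\bibitem{KS} M. Kontsevich and G. Segal, Quart. J. Math. 72, 673 (2021).
\end{thebibliography}

\end{document}
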